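\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\cO}{\mathcal{O}_F}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\lH}{\mathbf{H}}
\newcommand{\lA}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dgf}[1]{\langle #1\rangle}
\newcommand{\newpara}{\noindent\refstepcounter{thm}{\bf(\thethm)\;}}
\renewcommand{\labelenumi}{{\upshape(\arabic{enumi})}}

\begin{document}

\title{\textbf{An elementary classification of $k$-universal quadratic
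lattices over unramified dyadic local fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F/\Q_2$ be a finite unramified extension. For every $k\ge 1$, He and Hu
determined the $k$-universal and the classic $k$-universal quadratic lattices
over the integers of $F$. We give a short proof of their classification that
uses neither O'Meara's representation theorem nor Beli's bases of norm
generators. Sufficiency comes from exchanging the unit coefficients of a
diagonal form one at a time. Necessity comes from projecting onto the first
few Jordan components.
\end{abstract}

\section{Introduction}

The study of integral quadratic forms that represent all integers, or all
positive integers, goes back to Ramanujan \cite{Ram17}, Dickson \cite{Dic29}
and Ross \cite{Ros32}. Mordell \cite{Mor30} considered the analogous problem
with numbers replaced by forms in $k$ variables. This led to the $k$-universal
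forms of B.~M.~Kim, M.-H.~Kim and Raghavan \cite{KKR97}.

The local problem enters the work of Xu and Zhang \cite{XZ22} and of He, Hu
and Xu \cite{HHX22} on indefinite forms over number fields, where the
non-dyadic case is settled. For $k=1$, Beli \cite{Bel20} treated all dyadic
fields, and Earnest and Gunawardana \cite{EG21} treated $\Z_p$ by classical
methods. He and Hu \cite{HH22a} then classified the $k$-universal and the
classic $k$-universal lattices over unramified dyadic fields for all $k$. They
check the conditions of O'Meara's representation theorem
\cite[Theorem~3]{OM58} case by case, for $k=1$ and then separately for even
and odd $k$ and for integral and classic lattices. The extensions to arbitrary
dyadic fields in \cite{HH22b}, \cite{He22} and \cite[\S\,4]{Bel20} rest on
Beli's representation theorem \cite{Bel19} instead.

\medskip

In this paper we prove the whole classification of \cite{HH22a} without any
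general representation theorem for lattices. Apart from Jordan splittings and
Witt cancellation, we quote only the textbook facts in \eqref{facts}. The main
observation (Lemma~\ref{exchange}) is that a summand $\dgf{2u_1,4u_2}$, with
$u_1,u_2$ units, allows one to replace a unit coefficient of a diagonal form
by any other unit, and is itself replaced by a summand of the same shape. It
can therefore be used any number of times.

Several ingredients have antecedents. Over $\Z_2$, Lemma~\ref{exchange} is an
instance of the oddity fusion and sign walking of Conway and Sloane
\cite[Chap.~15]{CS99}. The projection argument (Lemma~\ref{project}) is a form
of Hensel's lemma. It yields necessary conditions of the kind found in
\cite{OM58}, and for its rank one case over $\Z_p$ see
\cite[Lemma~2.1]{EG20}. Maximal lattices serve as test objects in
\cite{HHX22}, \cite{HH22b} and \cite[\S\,4]{Bel20}, and the last of these
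lowers $k$ by splitting off hyperbolic planes. The test spaces in our
necessity proofs already occur in \cite{HH22a}.

\medskip

\noindent{\bf Notation and terminology.} The field $F$ is a finite unramified
extension of $\Q_2$, with ring of integers $\cO$ and valuation $v$, so that
$v(2)=1$. We call $v(a)$ the \emph{order} of $a$, and we fix a nonsquare
$\Delta=1+4\rho$ with $\rho\in\cO^*$.

We follow \cite{OM00}. Spaces and lattices are nondegenerate, $Q(x)=B(x,x)$,
and $\fn(K)$ and $\frs(K)$ are the norm and scale of $K$. A modular lattice is
\emph{proper} if the two agree. We write $K(c)$ for $K$ with its form
multiplied by $c$, and $K^j$ for the orthogonal sum of $j$ copies of $K$. The
signed discriminant of an $n$-dimensional space is
$d_\pm(V)=(-1)^{n(n-1)/2}\det V$, read in $F^*/F^{*2}$.

Let $\lH$ and $\lA$ be the lattices with forms $xy$ and $x^2+xy-\rho y^2$.
They span the hyperbolic plane $\bH$ and the space $\bA\cong\dgf{1,-\Delta}$.
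We call a lattice \emph{smooth} if it is zero or improper $2^{-1}$-modular.
The letters $E,E'$ always denote smooth lattices, so an improper unimodular
lattice has the form $E(2)$. The zero lattice counts as unimodular. A lattice
has \emph{type} $(e_1,\dots,e_n)$ if it is isometric to
$\dgf{2^{e_1}u_1,\dots,2^{e_n}u_n}$ for some units $u_i$. A string of $n$
zeros is written $0^n$.

\begin{defn}
A lattice $K$ is \emph{integral} if $\fn(K)\subseteq\cO$, and \emph{classic}
if $\frs(K)\subseteq\cO$. An integral lattice representing every integral
lattice of rank $k$ is \emph{$k$-universal} (\emph{universal} if $k=1$). A
classic lattice representing every classic lattice of rank $k$ is
\emph{classic $k$-universal}.
\end{defn}

From now on $k\ge1$, $m=\lfloor k/2\rfloor$, and $L=L_1\perp\dots\perp L_t$ is
a Jordan splitting of an integral lattice. We put $L_j=0$ for $j>t$. As in
\cite{OM58} and \cite{HH22a}, let $L_{(i)}$ be the sum of the components whose
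norm contains $2^i\cO$. Put
\[
V_i=FL_{(i)},\qquad n_i=\dim V_i .
\]
For each component $L_j$, of norm $2^e\cO$ say, write down the number $e$
exactly $\dim L_j$ times. Since
$\fn(L_{j+1})\subseteq 2\frs(L_j)\subseteq\fn(L_j)$, this gives a sequence
$r_1\le r_2\le\cdots$. We continue it by $r_j=\infty$ for $j>\dim L$. Thus
$n_i$ counts the terms that are at most $i$.

\begin{defn}\label{adm}
The \emph{$k$-th word} of $L$ is $w_k=r_k\,r_{k+1}\,r_{k+2}\,r_{k+3}$.
Consider the ten words
\begin{equation}\label{words}
\begin{gathered}
0000,\quad 0001,\quad 0002,\quad 0011,\quad 0012,\quad 0013,\\
0111,\quad 0112,\quad 0122,\quad 0123.
\end{gathered}
\end{equation}
For odd $k$, we call $L$ \emph{$k$-admissible} if $w_k$ is one of them. For
even $k$, we require that $w_k$ be in the first row, and that
$d_\pm(V_0)\notin\{1,\Delta\}$ if $w_k=0002$.
\end{defn}

The five lists of \cite{HH22a} can now be stated as follows.

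\begin{thm}\label{main}
Let $k\ge2$.
\begin{enumerate}
\item $L$ is classic $k$-universal if and only if it is classic and
$k$-admissible.
\item $L$ is $k$-universal if and only if either $L$ is $k$-admissible and
$L_1$ is smooth of rank at least $2m$, or $k=2$ and $L_1\cong\lH^2$.
\end{enumerate}
\end{thm}
\begin{proof}
Sufficiency follows from Proposition~\ref{suff} and, for $\lH^2$, from the
identity $ax^2+bxy+cy^2=x\cdot(ax+by)+y\cdot(cy)$. For necessity, combine
Lemma~\ref{start} with Propositions~\ref{even} and~\ref{odd}.
\end{proof}

\begin{thm}\label{one}
The lattice $L$ is universal if and only if one of the following holds:
\begin{enumerate}
\item $L$ is $1$-admissible;
\item $L_1\cong\lH$;
\item $n_0\ge2$, $n_1=3$ and $V_1$ is isotropic.
\end{enumerate}
\end{thm}

Sections~\ref{sec2} and~\ref{sec3} contain the arguments common to all $k$,
and Section~\ref{sec4} proves Theorem~\ref{one}. Sections~\ref{sec5}
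and~\ref{sec6} finish the cases of even and odd $k$. There
Theorem~\ref{main} is also written out component by component, which gives
Theorems 1.2, 1.3, 6.9 and 6.16 of \cite{HH22a}.

\section{Quadratic spaces and modular lattices}\label{sec2}

\newpara\label{facts} We use the following standard facts from \cite{OM00}.
\begin{enumerate}
\item[(a)] Every element of $\cO$ is a square modulo $2$. Moreover
$1+8\cO\subseteq\cO^{*2}$ and $1+4\cO\subseteq\cO^{*2}\cup\Delta\cO^{*2}$
(\S\,63A).
\item[(b)] The Hilbert symbol is a nondegenerate pairing on $F^*/F^{*2}$, and
$(\Delta,a)=(-1)^{v(a)}$ (\S\,63B). So the nonzero values of $\bA$ are the
elements of even order. Hence $\bA\perp\bA(2)$ is anisotropic, as is
$\dgf{u}\perp\bA(2)$ for a unit $u$. The binary spaces with
$d_\pm\in\{1,\Delta\}$ are $\bH$, $\bA$ and $\bA(2)$.
\item[(c)] If $k\ge2$ and $(k,d)\ne(2,1)$, there are two nonisometric spaces
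of dimension $k$ and signed discriminant $d$ (63:22).
\item[(d)] A proper modular lattice has an orthogonal basis. A nonzero smooth
lattice is isometric to some $\lH^j$ or $\lH^{j-1}\perp\lA$, so its rank and
discriminant determine it (93:11, 93:15, 93:18).
\item[(e)] A modular sublattice $J$ of $K$ with $B(J,K)\subseteq\frs(J)$ is an
orthogonal summand of $K$ (82:15).
\end{enumerate}
The binary smooth lattices are given by the forms
$\alpha x^2+\beta xy+\gamma y^2$ with $\alpha,\gamma\in\cO$ and
$\beta\in\cO^*$. Such a form has $d_\pm=1-4\alpha\gamma\beta^{-2}$, so (a) and
(d) imply:
\begin{enumerate}
\item[(f)] A binary smooth lattice is determined up to isometry by
$\alpha,\beta,\gamma$ modulo~$2$.
\end{enumerate}

\begin{lemma}\label{spaces}
\leavevmode
\begin{enumerate}
\item Suppose a space $V$ of dimension $k+2$ represents every $k$-dimensional
space with the same signed discriminant as $V$. Then either $k=1$ and $V$ is
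isotropic, or $k=2$ and $V\cong\bH^2$.
\item Let $W$ be a binary space whose discriminant has even order. If $Q(W)$
meets $\veps+4\cO$ for every unit $\veps$, then $W\cong\bH$ or $W\cong\bA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U$ be such a $k$-dimensional space. Its complement in $V$ has
$d_\pm=1$, so $V\cong\bH\perp U$. By Witt cancellation $U$ is unique up to
isometry, and (c) gives $k=1$ or $U\cong\bH$.

(2) Write $W\cong\dgf{w,-wd}$. Every nonzero value $a$ of $W$ satisfies
$(a,d)=(w,d)$. For each unit $\veps$, one of $\veps,\Delta\veps$ is a value
by (a). As $(\Delta,d)=1$, the character $(\,\cdot\,,d)$ is constant on
$\cO^*$, hence trivial there. So $d\in\{1,\Delta\}$ by (b). Finally
$W\not\cong\bA(2)$, because $W$ represents a unit.
\end{proof}

\begin{lemma}\label{lattices}
\leavevmode
\begin{enumerate}
\item A smooth lattice of rank $n$ contains a lattice of type $(0^n)$.
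\item If $E$ and $E'$ have the same rank and $u$ is a unit, then
$E\perp\dgf{u}\cong E'\perp\dgf{u'}$ for some unit $u'$.
\item If $n>2j$, a lattice of type $(0^n)$ can be written as $E(2)\perp D$,
with $E$ of rank $2j$ and $D$ of type $(0^{n-2j})$.
\item A nonzero classic lattice $N$ is contained in a lattice on $FN$ of the
form $E(2)$ or $U\perp\dgf{a}$, where $U$ is unimodular and $v(a)\in\{0,1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) we may assume by (d) that the rank is $2$. Then $E$ has a basis
$e,f$ with form $x^2+xy+cy^2$, where $c\in\{0,-\rho\}$.

(1) Putting $y=2z$ gives the form $(x+z)^2-(1-4c)z^2$.

(2) Let $c'$ be the corresponding coefficient of $E'$, and let $g$ be the
basis vector of $\dgf{u}$. Choose $\lambda\in\cO$ with
$c+u\lambda^2\equiv c'\pmod 2$. By (f), the vectors $e$ and $f+\lambda g$ span
a copy of $E'$. It splits off by (e), and comparing determinants shows that
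its complement has type $(0)$.

(3) By induction it suffices to treat $n=3$, $j=1$. Rescale an orthogonal
basis so that $Q(e_i)\equiv1\pmod2$. Then $e_1+e_2$ and $e_2+e_3$ span an
improper unimodular lattice, which splits off with a complement of type $(0)$.

(4) Enlarging $N$ lowers the order of its determinant, so we may assume that
$N$ is maximal among the classic lattices on $FN$. Write $N=U\perp R$ with $U$
unimodular and $\frs(R)\subseteq2\cO$. Every primitive $x\in R$ has
$v(Q(x))=1$, since otherwise we could adjoin $x/2$. If $x,y$ were two members
of a basis of $R$, we could choose $\lambda\in\cO$ with
$Q(x+\lambda y)\equiv Q(x)+\lambda^2Q(y)\equiv0\pmod4$. So $R$ has type $(1)$
or is zero. In the latter case $N$ is unimodular, hence diagonal or of the
form $E(2)$.
\end{proof}

\newpara\label{moves} By (d) and Lemma~\ref{lattices}\,(1), $L_{(i)}$ contains
a lattice of type $(r_1,\dots,r_{n_i})$. In particular, the discriminant of
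$V_i$ has order congruent to $r_1+\dots+r_{n_i}$ modulo~$2$. By passing to a
sublattice, we can change a type in either of the following ways:
\[
(e)\to(e+2),\qquad\qquad (e,e,e)\to(e,e+1,e+1).
\]
The first move doubles a basis vector. The second combines parts (3) and (1)
of Lemma~\ref{lattices}, after scaling.

\section{Representability criteria}\label{sec3}

We begin with sufficient conditions.

\begin{lemma}\label{exchange}
Let $K$ have type $(0,1,2)$ and let $\veps$ be a unit. Then
$K\cong\dgf{\veps}\perp K'$ with $K'$ of type $(1,2)$.
\end{lemma}
\begin{proof}
Write $K\cong\dgf{u_0,2u_1,4u_2}$. Since every residue modulo $2$ is a square,
we can choose $x_0,x_1,x_2\in\cO$ in turn so that
$u_0x_0^2+2u_1x_1^2+4u_2x_2^2$ is congruent to $\veps$ modulo $2$, $4$ and
$8$. By (a), $K$ represents $\veps$, and by (e), $K\cong\dgf{\veps}\perp K'$.
The Gram matrix of $K$ has rank $1$ modulo $2$, so $\frs(K')\subseteq2\cO$.
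The determinant of the binary lattice $K'$ has order $3$. Hence $K'$ is not
modular, and its Jordan splitting has type $(1,2)$.
\end{proof}

\begin{prop}\label{suff}
Suppose that $L$ is $k$-admissible.
\begin{enumerate}
\item $L$ represents every classic lattice of rank $k$.
\item If $L_1$ is smooth of rank at least $2m$, then $L$ is $k$-universal.
\end{enumerate}
\end{prop}
\begin{proof}
(1) It suffices to represent the lattices of rank $k$ in
Lemma~\ref{lattices}\,(4). Consider first $U\perp\dgf{a}$. The moves of
\eqref{moves} give
\begin{gather*}
0000\to0011\to0013\to0123,\qquad 0002\to0112\to0123,\\
0001\to0111\to0122,\qquad 0012\to0122.
\end{gather*}
All ten words occur here, so $L$ contains a lattice $K$ of type $(0^k,1,2,r)$
with $r\in\{2,3\}$. The unimodular lattice $U\perp\dgf{1}$ is proper, hence
isometric to some $\dgf{\veps_1,\dots,\veps_k}$. Applying
Lemma~\ref{exchange} $k$ times, we replace the $k$ unit coefficients of $K$ by
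$\veps_1,\dots,\veps_k$. Thus $K\cong U\perp K'$ with $K'$ of type
$(0,1,2,r)$.

By Lemma~\ref{exchange}, $K'$ represents all units. It also contains a lattice
of type $(1,2,3)$; for $r=2$, use $0122\to1222\to1233$. The same lemma, scaled
by $2$, shows that $K'$ represents all elements of order $1$. So $K$
represents $U\perp\dgf{a}$.

Now consider $E(2)$, in which case $k$ is even. By
Lemma~\ref{lattices}\,(2), scaled by $2$, it is enough to find in $L$ one
lattice $E'(2)\perp\dgf{b}$ with $E'$ of rank $k$ and $v(b)=1$. If
$w_k\ne0002$, then $L$ contains a lattice of type $(0^{k+1},1)$, and
Lemma~\ref{lattices}\,(3) applies. If $w_k=0002$, that lemma gives a
sublattice $E'(2)\perp\dgf{u,-ud}$ spanning $V_0$, where $u,d$ are units. We
may assume $d\equiv1\pmod2$. Since $d_\pm(V_0)\in\{d,\Delta d\}$,
admissibility and (a) give $d\not\equiv1\pmod4$. So we can take $b=u-ud$.

(2) An integral lattice of rank $k$ has the form $E\perp N$, with $E$ of rank
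$2j\le2m$ and $N$ classic. If $\dim L_1>2j$, then $E$ splits off $L_1$ by (d).
Otherwise $\dim L_1=2j=2m$. Admissibility gives $n_0>2m$, so $L_2$ is proper
unimodular. By Lemma~\ref{lattices}\,(2) we can then rewrite $L_1\perp L_2$ as
the sum of $E$ and a proper unimodular lattice.

In both cases $L\cong E\perp L'$, where the sequence of $L'$ is
$r_{2j+1},r_{2j+2},\dots$ and $V_0\cong FE\perp FL'_{(0)}$. If $N=0$ we are
done. Otherwise $L'$ is $(k-2j)$-admissible, because
$d_\pm(FE)\in\{1,\Delta\}$, and it represents $N$ by (1).
\end{proof}

We turn to necessary conditions.

\begin{lemma}\label{project}
Let $i\ge0$. Let $J$ be an orthogonal sum of lattices $\dgf{a}$ with
$0\le v(a)\le i-2$ and lattices $E(2^e)$ with $0\le e\le i$. Suppose that $L$
represents $J\perp R$, where $R$ may be zero.

Then $L_{(i)}$ contains a copy of $J$ whose orthogonal complement in $L_{(i)}$
represents every element of $Q(R)$ modulo $2^{i+1}$.
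\end{lemma}
\begin{proof}
Call a linear map $\sigma:N\to M$ of lattices \emph{approximate} if
$Q(\sigma x)\equiv Q(x)\pmod{2^{i+1}}$ for all $x\in N$. Such a map preserves
$B$ modulo $2^i$. A representation $J\perp R\to L$ followed by the projection
onto $L_{(i)}$ is approximate.

By (d) we may assume that the summands of $J$ have rank $1$ or $2$. Let
$\sigma:J_1\perp N_1\to M$ be approximate, where $J_1$ is one of them. Then
$\sigma J_1\cong J_1$ by (a) or (f), and this lattice is $2^s$-modular with
$s\le i-1$. For $x\in N_1$, let $p(x)$ be the orthogonal projection of
$\sigma x$ onto $F\sigma J_1$. As $B(\sigma x,\sigma J_1)\subseteq2^i\cO$, we
have $p(x)\in2^{i-s}\sigma J_1$. Therefore
\[
Q(\sigma x)-Q(\sigma x-p(x))=Q(p(x))\in2^{2i-s}\cO\subseteq2^{i+1}\cO .
\]
So $\sigma-p$ is an approximate map from $N_1$ to the orthogonal complement of
$\sigma J_1$ in $M$. Repeat this for each summand of $J$.
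\end{proof}

\emph{In the rest of this section, $L$ is $k$-universal or classic
$k$-universal.} In either case it represents all classic lattices of rank at
most $k$.

\begin{lemma}\label{start}
We have $n_0\ge2m+1$. If $L$ is $k$-universal and $k\ge2$, then $L_1$ is
smooth of rank at least $2m$.
\end{lemma}
\begin{proof}
Since $L$ represents $1$, we have $\fn(L_1)=\cO$. So we may assume $m\ge1$.

Suppose $L$ is classic $k$-universal. Then $L_1$ is unimodular, and $n_0$ is
the rank of $B$ modulo $2$. A copy of $\lH^m(2)$ splits off $L$. Its values
lie in $2\cO$, so its complement represents a unit. Hence $n_0\ge2m+1$.

Suppose $L$ is $k$-universal. It contains $\lH^m$, so $2B$ has rank at least
$2m$ modulo $2$. This gives the assertion on $L_1$. By Lemma~\ref{project}
with $i=0$, the space $V_0$ represents the two nonisometric spaces $\bH^m$ and
$\bH^{m-1}\perp\bA$. Hence $n_0>2m$.
\end{proof}

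\begin{lemma}\label{complement}
Suppose that $k\ge2$ and $n_1=n_0\le2m+2$. Then $n_0=2m+2$, and
$V_0\cong FE(2)\perp W$ for some $E$ of rank $2m$ and some binary space $W$
isometric to neither $\bH$ nor $\bA$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{project} with $i=1$ to the two lattices $E(2)$ of rank $2m$.
This gives
\[
V_0=V_1\cong\bH^m\perp W'\cong\bH^{m-1}\perp\bA(2)\perp W'',
\]
so $\bH\perp W'\cong\bA(2)\perp W''$. All these spaces have discriminants of
even order. If $n_0=2m+1$, then $\bA(2)\perp W''$ is anisotropic by (b), which
is impossible. So $W'$ and $W''$ are binary, and their discriminants differ by
$\Delta$. If both belonged to $\{\bH,\bA\}$, we would get
$\bH^2\cong\bA(2)\perp\bA$ or $\bA\cong\bA(2)$, contrary to (b). So one of
them can serve as $W$.
\end{proof}

\begin{lemma}\label{tail}
Suppose that $n_1>n_0$ or $n_0\ge k+2$, and that $w_k$ is not in the list
\eqref{words}. Then either $k=1$ and $V_1$ lies in an isotropic ternary space,
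or $k=2$ and $V_1$ embeds in $\bH^2$.
\end{lemma}
\begin{proof}
Since $n_0\ge k$, the word $w_k$ begins with $000$, $001$ or $01$. As it is
not in the list, it has one of the forms
\begin{equation}\label{bad}
000x,\ \ 011x,\ \ 01xy\quad(x\ge3),\qquad\qquad 001x,\ \ 012x\quad(x\ge4).
\end{equation}
In the first three cases put $i=2$. Then $V_2$ either has dimension $k+2$ and
discriminant of even order, or has dimension $k+1$. So it lies in a space $V$
of dimension $k+2$ whose discriminant has even order. In the last two cases
put $i=3$ and $V=V_3$, which has dimension $k+2$.

Take any $k$-dimensional space with signed discriminant $d_\pm(V)$. It carries
a classic lattice, hence a lattice $J$ as in Lemma~\ref{lattices}\,(4). If
$i=2$, the discriminant forces $J$ to be unimodular. For both values of $i$,
Lemma~\ref{project} shows that $FJ$ embeds in $V_i\subseteq V$. Now apply
Lemma~\ref{spaces}\,(1).
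\end{proof}

\section{Classification of universal lattices}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{one}]
\emph{Sufficiency.} Case (1) follows from Proposition~\ref{suff}\,(1), and
case (2) is clear. In case (3), $L$ contains an isotropic lattice $K$ of type
$(0,0,0)$ or $(0,0,1)$. Let $z\in K$ be primitive with $Q(z)=0$. If
$B(z,K)\subseteq2\cO$, then $4$ would divide $\det K$. So $B(y,z)=1$ for some
$y\in K$.

Let $a\in\cO$. By \eqref{moves}, $K$ contains a lattice of type $(0,1)$.
Choosing coordinates in turn as in Lemma~\ref{exchange}, we find $x\in K$ with
$Q(x)\equiv a\pmod4$. Replacing $x$ by $x+2y$ if necessary, we may assume
$B(x,z)\notin4\cO$. Then $Q(x+\lambda z)=Q(x)+2\lambda B(x,z)$ equals $a$ for
some $\lambda\in\cO$.

\smallskip

\emph{Necessity.} Let $L$ be universal, and suppose that (1) and (2) fail.

Assume first that $n_1=n_0\le2$. Then $L_{(0)}=L_{(1)}$ represents every class
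modulo $4$, and in particular elements of orders $0$ and $1$. So $n_0=2$, and
$V_0\cong\bH$ by Lemma~\ref{spaces}\,(2). As $L_1\not\cong\lH$, we get
$L_{(0)}\cong\dgf{u,-u}$ with $u$ a unit. But $u(x-y)(x+y)$ never has order
$1$, because $x-y\equiv x+y\pmod 2$. This contradiction shows that $n_1>n_0$
or $n_0\ge3$.

If $n_0\ge2$, it follows that $n_1\ge3$, and Lemma~\ref{tail} gives (3).

It remains to exclude $n_0=1$. In that case $L_1$ has type $(0)$, and $L_2$ is
proper $2$-modular. By \eqref{bad}, either $L_{(2)}$ has type $(0,1)$ or
$(0,1,1)$, or $L_{(3)}$ has type $(0,1,2)$. By Lemma~\ref{project}, $L_{(2)}$
represents all units and $L_{(3)}$ represents all elements of order $1$. In a
lattice of type $(0,1,2)$, the vectors with value of order $1$ lie in a
sublattice of type $(2,1,2)$. After adding a summand $\dgf{2}$ or scaling by
$2^{-1}$ where needed, we obtain in each case a lattice $K$ of type $(0,1,1)$
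that represents all units.

Let $f$ be the second basis vector of $K$. For a unit $\veps$, choose $x\in K$
with $Q(x)=\veps$ and write $FK=Fx\perp W$. Since $B(f,x)\in2\cO$, the vector
$f-\veps^{-1}B(f,x)x\in W$ has value of order $1$. We can choose $\veps$ with
$d_\pm(W)=1$, which shows that $FK$ is isotropic. We can also choose $\veps$
with $d_\pm(W)=\Delta$. Then $FK\cong\dgf{\veps}\perp\bA(2)$ is anisotropic, a
contradiction.
\end{proof}

\section{Classification of $k$-universal lattices for even $k$}\label{sec5}

In this section $k=2m\ge2$.

\begin{prop}\label{even}
If $L$ is $k$-universal or classic $k$-universal, then either $L$ is
$k$-admissible, or $k=2$ and $L_1\cong\lH^2$.
\end{prop}
\begin{proof}
Suppose that the second alternative fails. By Lemmas~\ref{start}
and~\ref{complement}, we have $n_0\ge k+1$ and $n_1\ge k+2$. We claim that
\begin{equation}\label{claim}
n_0=n_1=k+2\quad\Longrightarrow\quad d_\pm(V_0)\notin\{1,\Delta\}.
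\end{equation}
If this is false, Lemma~\ref{complement} and (b) give
$V_0\cong FE(2)\perp\bA(2)$ for some $E$ of rank $k$. By Lemma~\ref{project},
$L_{(0)}=L_{(1)}$ contains a lattice $J\cong E(2)$. By Witt cancellation its
complement in $V_0$ is $\bA(2)$, which represents no unit.

Suppose $L$ has a proper unimodular component, and choose $x$ in it with
$Q(x)$ a unit. Since $B(x,J)\subseteq\cO$ and $J$ is unimodular, the
orthogonal projection $p$ of $x$ onto $FJ$ lies in $J$. So $Q(p)\in2\cO$. Then
$x-p\in V_0$ is orthogonal to $J$ and has unit value, a contradiction.

Therefore $L_{(0)}=L_1$ is smooth. In particular $L$ is not classic, so it is
$k$-universal. By (d), $V_0=FL_1$ is $\bH^{m+1}$ or $\bH^m\perp\bA$. By (d)
applied to $E\perp\lA$, it is also $\bH^{m+1}$ or $\bH^m\perp\bA(2)$. Hence
$L_1\cong\lH^{m+1}$, and our assumption gives $m\ge2$. Now
Lemma~\ref{project} with $i=1$ embeds $\bH^{m-2}\perp\bA\perp\bA(2)$ in
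$\bH^{m+1}$, with a binary complement of signed discriminant $1$. This forces
$\bA\perp\bA(2)\cong\bH^2$, contrary to (b). The claim is proved.

If $w_k$ were not in the list \eqref{words}, Lemma~\ref{tail} would give $k=2$
and $V_1\cong\bH^2$. Then $n_1-n_0$ is even by \eqref{moves}, so $n_0=n_1=4$,
contradicting \eqref{claim}. Thus $w_k$ is in the list. It is in the first row
because $n_0\ge k+1$, and \eqref{claim} supplies the extra condition for
$0002$.
\end{proof}

To read a word in terms of Jordan components, note three things. A component
of odd rank is proper. The norm drops strictly after a proper component. If
$\fn(L_{j+1})=2\frs(L_j)$, then $L_{j+1}$ is proper.

\begin{coro}[{\cite[Theorems~1.3 and~1.2]{HH22a}}]\label{evenlist}
Let $k\ge2$ be even.
\begin{enumerate}
\item $L$ is classic $k$-universal exactly when $L_1$ is proper unimodular and
one of the following holds:
\begin{enumerate}
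\item $\dim L_1\ge k+3$;
\item $\dim L_1=k+2$ and $L_2$ is proper $2$-modular;
\item $\dim L_1=k+2$, $d_\pm(FL_1)\notin\{1,\Delta\}$ and $\fn(L_2)=4\cO$;
\item $\dim L_1=k+1$ and $L_2$ is proper $2$-modular of rank at least $2$;
\item $\dim L_1=k+1$, $L_2$ has type $(1)$ and $8\cO\subseteq\fn(L_3)$.
\end{enumerate}
\item $L$ is $k$-universal exactly when $L_1$ is smooth and one of the
following holds:
\begin{enumerate}
\item $\dim L_1\ge k+4$;
\item $\dim L_1=k+2$, and either $2\cO\subseteq\fn(L_2)$, or $k=2$ and
$d_\pm(FL_1)=1$;
\item $\dim L_1=k$, and $L_2\perp\dots\perp L_t$ satisfies the conditions in
{\upshape(1)} with $k$ replaced by $0$.
\end{enumerate}
\end{enumerate}
\end{coro}
\begin{proof}
We apply Theorem~\ref{main}. In (1), cases (a)--(d) correspond to the words
$0000$, $0001$, $0002$ and $0011$, and case (e) to $0012$ and $0013$.

In (2), the rank of $L_1$ is even and at least $k$. If it is at least $k+4$,
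then $w_k=0000$. If it is $k+2$, then $w_k=000x$, and
$d_\pm(V_0)\in\{1,\Delta\}$ when $x=2$. So admissibility means $x\le1$, and
the other option in (b) is $L_1\cong\lH^2$. If the rank is $k$, deleting $L_1$
removes $k$ zeros from the sequence $(r_j)$ and multiplies $d_\pm(V_0)$ by $1$
or $\Delta$. The translation made in (1) then gives (c).
\end{proof}

\section{Classification of $k$-universal lattices for odd $k$}\label{sec6}

In this section $k=2m+1\ge3$.

\begin{prop}\label{odd}
If $L$ is $k$-universal or classic $k$-universal, then it is $k$-admissible.
\end{prop}
\begin{proof}
By Lemma~\ref{tail}, it suffices to exclude the case $n_1=n_0\le k+1$. In that
case take $E$ and $W$ as in Lemma~\ref{complement}. The discriminant of $W$
has even order. For every unit $\veps$, the lattice $L$ represents
$E(2)\perp\dgf{\veps}$. By Lemma~\ref{project} with $i=1$ and Witt
cancellation, $Q(W)$ meets $\veps+4\cO$. So $W\cong\bH$ or $W\cong\bA$ by
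Lemma~\ref{spaces}\,(2), contrary to the choice of $W$.
\end{proof}

\begin{coro}[{\cite[Theorems~6.16 and~6.9]{HH22a}}]\label{oddlist}
Let $k\ge3$ be odd.
\begin{enumerate}
\item $L$ is classic $k$-universal exactly when $L_1$ is proper unimodular and
one of the following holds:
\begin{enumerate}
\item $\dim L_1\ge k+3$;
\item $\dim L_1=k+2$ and $4\cO\subseteq\fn(L_2)$;
\item $\dim L_1=k+1$, $L_2$ is proper $2$-modular, and either $\dim L_2\ge2$
or $8\cO\subseteq\fn(L_3)$;
\item $\dim L_1=k$ and $L_2$ is proper $2$-modular of rank at least $3$;
\item $\dim L_1=k$, $L_2$ is proper $2$-modular of rank $1$ or $2$, $L_3$ is
proper $4$-modular, and either $\dim L_2+\dim L_3\ge3$ or $L_4$ is proper
$8$-modular.
\end{enumerate}
\item $L$ is $k$-universal exactly when $L_1$ is smooth and one of the
following holds:
\begin{enumerate}
\item $\dim L_1\ge k+3$;
\item $\dim L_1=k+1$, $\dim L_2\ge2$ and $2\cO\subseteq\fn(L_2)$;
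\item $\dim L_1=k+1$, $L_2$ has type $(e)$ with $e\in\{0,1\}$, and
$2^{e+2}\cO\subseteq\fn(L_3)$;
\item $\dim L_1=k-1$, and $L_2\perp\dots\perp L_t$ satisfies the conditions in
{\upshape(1)} with $k$ replaced by $1$.
\end{enumerate}
\end{enumerate}
\end{coro}
\begin{proof}
We apply Theorem~\ref{main} again. The five cases of (1) correspond to the
sets of words $\{0000\}$, $\{0001,0002\}$, $\{0011,0012,0013\}$, $\{0111\}$
and $\{0112,0122,0123\}$.

In (2), the rank of $L_1$ is even and at least $k-1$. If it is at least $k+3$,
then $w_k=0000$. If it is $k+1$, then $w_k=00xy$, and admissibility means
$x\le1$ and $y\le x+2$. This is (b) when $\dim L_2\ge2$, and (c) when
$\dim L_2=1$. If the rank is $k-1$, then $w_k$ is the first word of
$L_2\perp\dots\perp L_t$, which gives (d).
\end{proof}

\begin{remark}
The same translation shows that the $1$-admissible lattices are those
satisfying the conditions in (1) or in (2)(a)--(c) with $k=1$. Together with
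cases (2) and (3) of Theorem~\ref{one}, they make up the list in
\cite[Theorem~4.9]{HH22a}. For the comparison, note that when $E$ is binary
and $u$ is a unit, $E\perp\dgf{u}$ is always isotropic, whereas
$E\perp\dgf{2u}$ is isotropic only for $E\cong\lH$.
\end{remark}

\begin{thebibliography}{HHX22}

\bibitem[Bel19]{Bel19}
C.~N. Beli. Representations of quadratic lattices over dyadic local fields.
arXiv:1905.04552.

\bibitem[Bel20]{Bel20}
C.~N. Beli. Universal integral quadratic forms over dyadic local fields.
arXiv:2008.10113.

\bibitem[CS99]{CS99}
J.~H. Conway and N.~J.~A. Sloane. {\em Sphere packings, lattices and groups}.
Third edition, Springer-Verlag, New York, 1999.

\bibitem[Dic29]{Dic29}
L.~E. Dickson. Universal quadratic forms.
{\em Trans. Amer. Math. Soc.}, 31:164--189, 1929.

\bibitem[EG20]{EG20}
A.~G. Earnest and B.~L.~K. Gunawardana. On locally primitively universal
quadratic forms. arXiv:2005.11268.

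\bibitem[EG21]{EG21}
A.~G. Earnest and B.~L.~K. Gunawardana. Local criteria for universal and
primitively universal quadratic forms.
{\em J. Number Theory}, 225:260--280, 2021.

\bibitem[He22]{He22}
Z.~He. On classic $n$-universal quadratic forms over dyadic local fields.
arXiv:2206.04885.

\bibitem[HH22a]{HH22a}
Z.~He and Y.~Hu. On $k$-universal quadratic lattices over unramified dyadic
local fields. arXiv:2204.02096. Theorem numbers refer to the arXiv version.

\bibitem[HH22b]{HH22b}
Z.~He and Y.~Hu. On $n$-universal quadratic forms over dyadic local fields.
arXiv:2204.01997.

\bibitem[HHX22]{HHX22}
Z.~He, Y.~Hu, and F.~Xu. On indefinite $k$-universal integral quadratic forms
over number fields. arXiv:2201.10730.

\bibitem[KKR97]{KKR97}
B.~M. Kim, M.-H. Kim, and S.~Raghavan. $2$-universal positive definite
integral quinary diagonal quadratic forms.
{\em Ramanujan J.}, 1:333--337, 1997.

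\bibitem[Mor30]{Mor30}
L.~J. Mordell. A new Waring's problem with squares of linear forms.
{\em Q. J. Math., Oxf. Ser.}, 1:276--288, 1930.

\bibitem[O'M58]{OM58}
O.~T. O'Meara. The integral representations of quadratic forms over local
fields. {\em Amer. J. Math.}, 80:843--878, 1958.

\bibitem[O'M00]{OM00}
O.~T. O'Meara. {\em Introduction to quadratic forms}. Classics in Mathematics.
Springer-Verlag, Berlin, 2000.

\bibitem[Ram17]{Ram17}
S.~Ramanujan. On the expression of a number in the form
$ax^2+by^2+cz^2+du^2$. {\em Proc. Camb. Philos. Soc.}, 19:11--21, 1917.

\bibitem[Ros32]{Ros32}
A.~E. Ross. On representation of integers by quadratic forms.
{\em Proc. Natl. Acad. Sci. USA}, 18:600--608, 1932.

\bibitem[XZ22]{XZ22}
F.~Xu and Y.~Zhang. On indefinite and potentially universal quadratic forms
over number fields. {\em Trans. Amer. Math. Soc.}, 375:2459--2480, 2022.

\end{thebibliography}

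\end{document}
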